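\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\up}{\textup{upper}}
\newcommand{\low}{\textup{lower}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the information-theoretic bounds for\\ clustering, sparse PCA, and submatrix localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
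Banks, Moore, Vershynin, Verzelen and Xu bounded the thresholds for detection and reconstruction in sparse PCA, submatrix localization and Gaussian mixture clustering. We give one short proof of all three of their theorems, with the same priors and slightly better lower bounds. A symmetry argument replaces the fixed-size priors by independent ones, after which each second moment is at most a Gaussian integral. Truncating that integral gives the sharp constant for very sparse signals and for many blocks. The proof needs no optimization over doubly stochastic matrices, no Laplace method and no interpolation.
\end{abstract}

\noindent{\small\emph{Keywords}: contiguity, second moment method, clustering, sparse PCA, submatrix localization}

\section{Introduction}

How strong must a structured low-rank matrix be before it can be seen through Gaussian noise? To pose the question, let $\P$ be the law of
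\begin{equation}\label{eq:planted}
X = M + W ,
\end{equation}
where the signal $M$ comes from a known prior and the noise $W$ is independent of it. This is the \emph{planted model}. The \emph{null model} $\Q$ is the law of $X=W$. The dimensions of $X$ are proportional to $n$, which tends to infinity while all other parameters stay fixed. We write $\inner{A}{B}=\Tr A^\dagger B$, and consider the two tasks studied by Banks, Moore, Vershynin, Verzelen and Xu~\cite{BMVVX}.

\begin{definition}[Detection]
Detection is possible if some events $E_n$ satisfy $\P(E_n)\to1$ and $\Q(E_n)\to0$.
\end{definition}

\begin{definition}[Reconstruction]
Reconstruction is possible if, in the planted model, some estimator $\hat M(X)$ satisfies $\Exp\|\hat M\|_F^2=O(n)$ and $\liminf_n \frac1n\Exp\inner{M}{\hat M}>0$.
\end{definition}

\noindent In~\cite{BMVVX} the $\liminf$ is a limit. This is equivalent, since $\hat M$ can be rescaled by a bounded deterministic factor.

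The main results of~\cite{BMVVX} are upper and lower bounds on the thresholds for these tasks in three problems: \emph{sparse PCA}, \emph{submatrix localization} and \emph{Gaussian mixture clustering}. The original proofs treat the problems separately. For sparse PCA they divide a hypergeometric sum into several ranges. For the other two problems they invoke an entropy inequality for stochastic matrices and a Laplace estimate, both due to Achlioptas and Naor~\cite{AN}. The sharp constants take two further conditional computations. Non-reconstruction comes from the I-MMSE formula and a comparison of Kullback--Leibler divergences.

In this paper we prove the three theorems together. The key observation is that a draw from any of the discrete priors is, up to a factor $1+o(1)$, the conditional expectation of a matrix with independent rows. Jensen's inequality then removes the size constraints with no polynomial loss, and the lower bounds reduce to estimates for a single row. Beyond elementary probability, we use only one fact: the top eigenvalue of an $N\times N$ Wigner matrix is $(2+o(1))\sqrt N$. We state the results in \S2, describe the method and the sources of its ingredients in \S3, and give the proofs in \S4.

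Parts of these theorems have been sharpened by other methods. The closest work to ours is the sub-Gaussian method of Perry, Wein, Bandeira and Moitra~\cite{PWBM16,PWBM18}, which bounds the second moment for sub-Gaussian rank-one spikes. Perry, Wein and Bandeira~\cite{PWB} obtain the sharp constant for detection in very sparse PCA, with a smaller error term than ours. For priors with independent entries, techniques from spin glass theory give variational formulas for the exact reconstruction threshold~\cite{LM} and, in rank one, for the exact detection threshold~\cite{EKJ}. We do not recover these finer results, nor do we use them.

\section{Models and results}

A \emph{Wigner matrix} is symmetric, with independent entries $W_{ij}\sim\calN(0,1)$ for $i<j$ and $W_{ii}\sim\calN(0,2)$. A partition $\sigma:[n]\to[k]$ is \emph{balanced} if each class has size $n/k$. All set sizes are assumed to be integers, and logarithms are natural. Theorems~\ref{thm:pca}--\ref{thm:cluster} below are Theorems 1--3 of~\cite{BMVVX}.

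\subsection{Sparse PCA}

Let $\gamma\in(0,1]$, and let $v$ be uniform among the vectors in $\{0,\pm\gamma^{-1/2}\}^n$ with exactly $\gamma n$ nonzero entries. The noise is Wigner and $M=(\lambda/\sqrt n)\,vv^\dagger$. Write $h(\gamma)=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$, and let $\calW$ be the inverse of $x\mapsto x\e^x$ on $[0,\infty)$.

\begin{theorem}\label{thm:pca}
Both tasks are possible if $\lambda>\lambda^\up$, and neither is if $\lambda<\lambda^\low$, where
\begin{align*}
\lambda^\up&=2\sqrt{h(\gamma)+\gamma\log2},\\
\lambda^\low&=\begin{cases}
1&\gamma\ge0.6\\
\sqrt{2\gamma\,\calW\big(\frac1{2\gamma\sqrt\e}\big)}&\e^{-41}/81\le\gamma<0.6\\[4pt]
\sqrt{4\gamma\big(-\log\gamma-2.1\sqrt{-2\log\gamma}-\frac32\log\frac{3\e}{1-\gamma}\big)}&\gamma<\e^{-41}/81 .
\end{cases}
\end{align*}
\end{theorem}

\noindent As $\gamma\to0$ both bounds are asymptotic to $2\sqrt{-\gamma\log\gamma}$, far below the spectral threshold $\lambda=1$.

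\subsection{Submatrix Localization}

Let $k\ge2$ and let $\sigma:[n]\to[k]$ be a uniformly random balanced partition. The noise is Wigner and $M_{ij}=(\mu/\sqrt n)(\ind{\sigma(i)=\sigma(j)}-1/k)$.

\begin{theorem}\label{thm:sub}
Both tasks are possible if $\mu>\mu^\up$, and neither is if $\mu<\mu^\low$, where
\[
\mu^\up=2k\sqrt{\frac{\log k}{k-1}},\qquad
\mu^\low=\begin{cases}
2&k=2\\
k\sqrt{\frac{2\log(k-1)}{k-1}}&3\le k\le\exp(22^4)\\[4pt]
2\sqrt{k\log k-11k\log^{3/4}k}&k>\exp(22^4).
\end{cases}
\]
\end{theorem}

\noindent As $k\to\infty$ both bounds are asymptotic to $2\sqrt{k\log k}$, while the spectral threshold is $\mu=k$.

\subsection{Gaussian Mixture Clustering}

Let $k\ge2$ and $m=\alpha n$, and let $\sigma:[m]\to[k]$ be a uniformly random balanced partition. Take independent vectors $v_1,\dots,v_k\sim\calN(0,\frac k{k-1}I_n)$, with average $\bar v$. Row $i$ of the $m\times n$ matrix $M$ is $\sqrt{\rho/n}\,(v_{\sigma(i)}-\bar v)$, and $W$ has independent $\calN(0,1)$ entries.

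\begin{theorem}\label{thm:cluster}
Both tasks are possible if $\rho>\rho^\up$, and neither is if $\rho<\rho^\low$, where
\[
\rho^\up=2\sqrt{\frac{k\log k}\alpha}+2\log k,\qquad
\rho^\low=\begin{cases}
\sqrt{1/\alpha}&k=2\\
\sqrt{2(k-1)\log(k-1)/\alpha}&k\ge3.
\end{cases}
\]
\end{theorem}

\noindent For large $k$ these bounds are a factor of $\sqrt2$ apart. It is conjectured in~\cite{BMVVX} that the upper one is asymptotically correct; we do not address this conjecture.

\subsection{A common form}

All three signals are built from an $n\times d$ matrix $Y$, uniform on a finite set $\calY_n$. There are two cases, and to each we attach a random vector $y\in\R^d$ with the law of one row.
\begin{itemize}
\item \emph{Sparse rows.} Here $d=1$, and $\calY_n$ consists of the vectors in $\{0,\pm1\}^n$ with $\gamma n$ nonzero entries. The variable $y$ equals $\pm1$ with probability $\gamma/2$ each, and is $0$ otherwise.
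\item \emph{Simplex rows.} Here $d=k-1$, and we \emph{define} $\gamma=1/(k-1)$. Let $\xi_1,\dots,\xi_k\in\R^d$ be the vertices of a regular simplex, normalized so that $\inner{\xi_s}{\xi_t}=\frac k{k-1}(\ind{s=t}-\frac1k)$. The set $\calY_n$ consists of the matrices having each vertex as a row $n/k$ times, and $y$ is a uniformly random vertex.
\end{itemize}
In both cases
\begin{equation}\label{eq:rows}
\Exp y=0,\qquad\|y\|\le1,\qquad\Exp yy^\dagger=\gamma I_d,\qquad Y^\dagger Y=\gamma nI_d .
\end{equation}
Sparse PCA (sparse rows) and submatrix localization (simplex rows, $\lambda=\mu/k$) are both instances of the \emph{symmetric model}
\[
M=\frac\lambda{\gamma\sqrt n}\,YY^\dagger .
\]
In the clustering problem, a comparison of covariances shows that $(v_s-\bar v)_s$ has the law of $(V\xi_s)_s$, where $V$ is an $n\times d$ standard Gaussian matrix. So we may take $M=\sqrt{\rho/n}\,YV^\dagger$ with $Y\in\calY_m$, and we put $\lambda=\gamma\rho\sqrt\alpha$. The spectral threshold is then $\lambda=1$ in all three problems.

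\begin{theorem}\label{thm:lower}
Let $\ell=\log(1/\gamma)$. Detection and reconstruction are impossible in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma<1$ and $\lambda^2<2\gamma\ell/(1-\gamma^2)$;
\item[(ii)] $d=1$, $\gamma\ge1/3$ and $\lambda<1$;
\item[(iii)] the model is symmetric, $\ell\ge36$ and $\lambda^2<4\gamma(\ell-2\sqrt\ell)$.
\end{enumerate}
\end{theorem}

This contains every lower bound above.
\begin{itemize}
\item Case (ii) covers $\gamma\ge0.6$ in Theorem~\ref{thm:pca}, and $k=2$ in Theorems~\ref{thm:sub} and~\ref{thm:cluster}.
\item Case (i) covers the range $\lambda^2<2\gamma\ell$. This is exactly the middle case of Theorem~\ref{thm:sub} and the case $k\ge3$ of Theorem~\ref{thm:cluster}. It includes the middle case of Theorem~\ref{thm:pca}, since $\calW(x)\le\log(1+x)$ and $1+1/(2\gamma\sqrt\e)\le1/\gamma$ for $\gamma<0.6$.
\item Case (iii) covers the last case of Theorem~\ref{thm:pca}, since $2.1\sqrt2>2$. It covers the last case of Theorem~\ref{thm:sub}, since there $\gamma>1/k$ and $\ell-2\sqrt\ell\ge\log k-1-2\sqrt{\log k}\ge\log k-11\log^{3/4}k$.
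\end{itemize}
For simplex rows, the constant in (i) is the one found in~\cite{PWBM16} for synchronization over a group of order $k$ with independent labels.

\section{Proof techniques}

\subsection{The likelihood ratio in the planted model}

Put $(A,B)=\frac12\inner AB$ on symmetric matrices when the noise is Wigner, and $(A,B)=\inner AB$ in the clustering problem. Write $|A|^2=(A,A)$. In this Euclidean structure $W$ is a standard Gaussian vector, so the likelihood ratio of $\P$ to $\Q$ is
\[
L(X)=\Exp_{M'}L_{M'}(X),\qquad\text{where}\quad L_A(X)=\e^{(A,X)-|A|^2/2}.
\]
Throughout, a prime denotes an independent copy. We have
\begin{equation}\label{eq:shift}
L_{M'}(M+W)=\e^{(M,M')}L_{M'}(W)\qquad\text{and}\qquad\Exp_WL_A(W)=1 .
\end{equation}
The next theorem reduces both tasks to the size of $L$ under $\P$. Recall that $\P$ is \emph{contiguous} to $\Q$ if $\Q(E_n)\to0$ implies $\P(E_n)\to0$, and that this rules out detection.

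\begin{theorem}\label{thm:criteria}
In the model~\eqref{eq:planted}, suppose that $\Exp|M|^4=O(n^2)$.
\begin{enumerate}
\item[(1)] Suppose that $\log L(M+W)\ge Z$, where $\operatorname{Var}Z=O(n)$ and $\Exp Z\ge\delta n$ for a fixed $\delta>0$. Then detection and reconstruction are possible.
\item[(2)] Suppose that $\Exp[L(M+W)\ind\Gamma]=O(1)$ for some events $\Gamma$, depending on $M$ and $W$, whose probability tends to $1$. Then $\P$ is contiguous to $\Q$.
\item[(3)] Suppose that, for a fixed $t>1$, the law of $tM+W$ is contiguous to $\Q$. Then $\Exp(M,\hat M)=o(n)$ for every estimator $\hat M(M+W)$ with $\Exp|\hat M|^2=O(n)$.
\end{enumerate}
\end{theorem}

\noindent Part (2) is the easy half of Le Cam's first lemma. Part (3) is proved by splitting the observation in two and cross-validating. We borrow that device from reductions between computational problems~\cite{BBH,DHSS}; here it replaces Theorems 4 and 5 of~\cite{BMVVX}.

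The moment hypothesis holds in our models, where $|M|^2$ is either $\lambda^2dn/2$ or a fixed multiple of a $\chi^2_{dn}$ variable. Moreover, the conditions of Theorem~\ref{thm:lower} are strict inequalities in $\lambda$, so they survive multiplying $M$ by some $t>1$. To prove Theorem~\ref{thm:lower} it is therefore enough to verify the hypothesis of part (2).

\subsection{Second moment bounds by linearization}

By~\eqref{eq:shift}, $\Exp L(M+W)=\Exp\,\e^{(M,M')}$, which is the usual second moment. In the symmetric model the exponent is quadratic in $Y'$. The Hubbard--Stratonovich identity
\[
\e^{\|A\|_F^2/2}=\Exp_G\,\e^{\inner GA}\qquad(G\text{ standard Gaussian})
\]
makes it linear, so we only need the Laplace transform of $Y'$. Lemma~\ref{lmm:coupling} bounds this by a product over the rows. It is in the spirit of Hoeffding's comparison of sampling with and without replacement~\cite{Hoeffding}, but allows a different linear function of each row. Lemma~\ref{lmm:row} bounds one factor of the product.

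\subsection{Conditioning on the noise}

For small $\gamma$, the second moment blows up too early because of the contribution of rare noise. Following~\cite{BMVVX}, we discard the event that $W$ has a large eigenvalue on a planted block. A block on which $Y'$ has a large overlap with $Y$ then contributes about half as much to the exponent. As a result the exponent can be linearized with a Gaussian vector restricted to a ball of radius about $\ell$, where a crude estimate of the Laplace transform suffices. Shifting a Gaussian to linearize a norm is familiar from PAC-Bayesian bounds such as~\cite{CG}.

\section{Proofs}

\subsection{Preliminary lemmas}

Let $\varphi(g)=\Exp\,\e^{\inner gy}$ for $g\in\R^d$.

\begin{lemma}\label{lmm:coupling}
There are numbers $c_n\to1$ such that, for all large $n$ and every $n\times d$ matrix $H$ with rows $g_1,\dots,g_n$,
\[
\Exp\,\e^{\inner HY}\le\prod_{i=1}^n\varphi(g_i/c_n).
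\]
\end{lemma}

\begin{proof}
Let $\tilde Y$ have independent rows distributed as $y$. Choose $Y$ uniformly among the elements of $\calY_n$ that differ from $\tilde Y$ in the fewest rows. Each row value occurs a binomial number of times in $\tilde Y$, so the expected number of changed rows is $O(\sqrt n)$.

The joint law of $(\tilde Y,Y)$ is invariant under permuting the rows. It is also invariant under changing the sign of any entry (sparse rows), or relabeling the vertices (simplex rows). These symmetries act transitively on $\calY_n$, so $Y$ is uniform.

Now condition on $Y$ and use the symmetries that fix it. For sparse rows, if $y_i=0$ then $\tilde y_i$ is symmetric. For simplex rows, $\tilde y_i$ is equally likely to be each of the vertices other than $y_i$, and these vertices sum to $-y_i$. In both cases $\Exp[\tilde y_i\mid Y]$ is a multiple of $y_i$. By symmetry again, the multiple is the same for all nonzero rows and all $Y$. Thus
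\[
\Exp[\tilde Y\mid Y]=c_nY .
\]
Since $(1-c_n)\gamma dn=\Exp\inner{Y-\tilde Y}Y=O(\sqrt n)$, we have $c_n\to1$. Jensen's inequality now gives $\Exp\,\e^{\inner HY}\le\Exp\,\e^{\inner H{\tilde Y}/c_n}$, which is the stated product.
\end{proof}

Part (1) of the next lemma combines Bennett's two-point comparison~\cite{Bennett} with the Kearns--Saul inequality~\cite{KS}. We prove both, the latter by the tangent bound of Jaakkola and Jordan~\cite{JJ}. Part (2) is the sub-Gaussian estimate for the sparse Rademacher law used in~\cite{PWBM18}.

\begin{lemma}\label{lmm:row}
Let $r=\|g\|$. Then
\begin{enumerate}
\item[(1)] $\log\varphi(g)\le(1-\gamma^2)r^2/(4\ell)$ if $\gamma<1$;
\item[(2)] $\log\varphi(g)\le\gamma r^2/2$ if $d=1$ and $\gamma\ge1/3$;
\item[(3)] $\log\varphi(g)\le\e^{1/4}r^2/\ell^2$ if $\gamma<1$ and $r\le\ell+1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $r>0$ and write $\inner gy=rU$. By~\eqref{eq:rows}, $|U|\le1$, $\Exp U=0$ and $\Exp U^2=\gamma$.

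(1) Let $q(u)$ be the quadratic that agrees with $\e^{ru}$ at $u=1$ and is tangent to it at $u=-\gamma$. By the remainder formula for Hermite interpolation, $\e^{ru}-q(u)$ has the sign of $(u+\gamma)^2(u-1)$, so $\e^{rU}\le q(U)$. The centered law on $\{1,-\gamma\}$ has variance $\gamma$, so it gives $q$ the same mean as $U$ does. Hence
\[
\varphi(g)\le\frac{\gamma\e^r+\e^{-\gamma r}}{1+\gamma}=\e^{(1-\gamma)r/2}\,\frac{\cosh w}{\cosh(\ell/2)},\qquad w=\frac{(1+\gamma)r-\ell}2 .
\]
The function $x\mapsto\log\cosh\sqrt x$ is concave, because $\tanh(u)/u$ decreases for $u>0$. Its tangent at $x=\ell^2/4$, with $\tanh(\ell/2)=\frac{1-\gamma}{1+\gamma}$, gives
\[
\log\frac{\cosh w}{\cosh(\ell/2)}\le\frac{1-\gamma}{(1+\gamma)\ell}\Big(w^2-\frac{\ell^2}4\Big)=\frac{(1-\gamma^2)r^2}{4\ell}-\frac{(1-\gamma)r}2 .
\]

(2) Here $\varphi(g)=1+\sum_{j\ge1}\gamma r^{2j}/(2j)!$. This is at most $\e^{\gamma r^2/2}$ term by term, since $(2j)!/(2^jj!)\ge3^{j-1}\ge\gamma^{1-j}$.

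(3) With $R=\ell+1/4$, we have $\varphi(g)\le1+\gamma\sum_{j\ge2}r^j/j!\le1+(r/R)^2\gamma\e^R$, and $\gamma\e^R=\e^{1/4}$.
\end{proof}

\subsection{Upper bounds in Theorems~\ref{thm:pca}--\ref{thm:cluster}}

Let $L^Y$ be the likelihood ratio conditional on the planted $Y$, and let $K$ be the number of possible values of $Y$. Keeping one term of the mixture gives $\log L\ge\log L^Y-\log K$. We apply Theorem~\ref{thm:criteria}(1) with $Z$ equal to the right-hand side.

In the symmetric model, $\log L^Y=|M|^2/2+(M,W)$ has mean $\lambda^2dn/4$ and variance $O(n)$. For sparse rows $\log K\le n(h(\gamma)+\gamma\log2)$, so $\lambda>\lambda^\up$ suffices. For simplex rows $\log K\le n\log k$, so it suffices that $\mu^2(k-1)/(4k^2)>\log k$. This is the condition $\mu>\mu^\up$.

In the clustering problem, given $Y$, the columns of $X$ are independent $\calN(0,I_m+\theta\Pi)$ vectors. Here $\theta=\alpha\gamma\rho$, and $\Pi$ is the rank-$d$ projection onto the column space of $Y$. Thus
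\[
\log L^Y=\frac\theta{2(1+\theta)}\|\Pi X\|_F^2-\frac{dn}2\log(1+\theta)\ \sim\ \frac\theta2\,\chi^2_{dn}-\frac{dn}2\log(1+\theta).
\]
The variance is $O(n)$ and $\log K\le\alpha n\log k$. So it suffices that $\theta-\log(1+\theta)>2\tau$, where $\tau=\alpha\gamma\log k$. If $\rho>\rho^\up$ then $\theta>2\sqrt\tau+2\tau$, since $k\gamma>1$. The function $\theta-\log(1+\theta)$ is increasing and $\log(1+2\sqrt\tau+2\tau)\le2\sqrt\tau$, so the condition holds. \qed

\subsection{Second moment lower bounds: Theorem~\ref{thm:lower}(i) and (ii)}

Let $\kappa=(1-\gamma^2)/(2\ell)$ in case (i), and $\kappa=\gamma$ in case (ii). In both cases $\kappa\lambda^2<\gamma$, and $\varphi(g)\le\e^{\kappa\|g\|^2/2}$ by Lemma~\ref{lmm:row}. Fix $Y$, and let $G$ be a $d\times d$ standard Gaussian matrix. Lemma~\ref{lmm:coupling} and the identity $\|YG\|_F^2=\gamma n\|G\|_F^2$ give
\begin{equation}\label{eq:second}
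\Exp_{Y'}\exp\Big(\frac{\lambda^2}{2\gamma^2n}\|Y^\dagger Y'\|_F^2\Big)
=\Exp_G\Exp_{Y'}\exp\Big(\frac\lambda{\gamma\sqrt n}\inner{YG}{Y'}\Big)
\le\Exp_G\exp\Big(\frac{\kappa\lambda^2}{\gamma c_n^2}\cdot\frac{\|G\|_F^2}2\Big)=O(1).
\end{equation}
In the symmetric model the left side is $\Exp_{M'}\e^{(M,M')}$, so Theorem~\ref{thm:criteria}(2) applies with no conditioning.

For clustering, choose $\eps>0$ with $(1+\eps)\kappa\lambda^2<\gamma$, and let $\Gamma=\{V^\dagger V\preceq(1+\eps)nI_d\}$. Its probability tends to $1$ by the law of large numbers. Since $(M,M')=(\rho/n)\inner{VY^\dagger Y'}{V'}$, on $\Gamma$ we have
\[
\Exp_{V'}\,\e^{(M,M')}=\exp\Big(\frac{\rho^2}{2n^2}\|VY^\dagger Y'\|_F^2\Big)\le\exp\Big(\frac{(1+\eps)\lambda^2}{2\gamma^2m}\|Y^\dagger Y'\|_F^2\Big).
\]
By~\eqref{eq:second}, with $m$ and $(1+\eps)\lambda^2$ in place of $n$ and $\lambda^2$, the average of this over $Y'$ is bounded. Hence $\Exp[L(M+W)\ind\Gamma]=O(1)$. \qed

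\subsection{Conditional lower bound: Theorem~\ref{thm:lower}(iii)}

Put $\beta=\lambda^2/(4\gamma)$, so that $\beta<\ell-2\sqrt\ell$ and $M'=2\sqrt{\beta/(\gamma n)}\,Y'Y'^\dagger$. Fix $Y$. For sparse rows, we may assume by symmetry that its nonzero entries are all $+1$.

The nonzero rows of $Y$, grouped by value, form blocks $B_1,\dots,B_b$ of a common size $N$. For sparse rows $b=1$ and $\gamma n=N$. For simplex rows $b=k$ and $\gamma n=(1+\gamma)N$. Define
\[
z_s=\sum_{i\in B_s}y'_i,\qquad x_s=\|z_s\|/N\in[0,1].
\]
For sparse rows $Y^\dagger Y'=z_1$. For simplex rows $Y^\dagger Y'=\sum_s\xi_sz_s^\dagger$ and $\sum_sz_s=0$, so $\|Y^\dagger Y'\|_F^2=(1+\gamma)\sum_s\|z_s\|^2$. In both cases
\begin{equation}\label{eq:overlap}
(M,M')=2\beta N\sum_sx_s^2 .
\end{equation}

\paragraph{Averaging over the noise.}
The top eigenvalue of an $N\times N$ Wigner matrix, divided by $\sqrt N$, tends to $2$ in probability~\cite[Theorem 2.1.22]{AGZ}. Let $\eps=1/(4\sqrt\ell)$, and let $\Gamma_s$ be the event that the $B_s\times B_s$ submatrix of $W$ has no eigenvalue above $(2+\eps)\sqrt N$. Then $\Gamma=\bigcap_s\Gamma_s$ has probability tending to $1$.

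Let $A_s$ agree with $M'$ on $B_s\times B_s$ and vanish elsewhere. It is positive semidefinite, and $\Tr A_s\le2\sqrt{\beta N}$. Each inner product $\inner{y'_i}{y'_j}$ is either $1$ or nonpositive, and so is at most its own square. Therefore
\[
\frac{|A_s|^2}2=\frac\beta{\gamma n}\sum_{i,j\in B_s}\inner{y'_i}{y'_j}^2\ge\frac\beta{\gamma n}\|z_s\|^2\ge(1-\gamma)\beta Nx_s^2 .
\]
On $\Gamma_s$ we have $(A_s,W)\le(2+\eps)\sqrt\beta\,N$, and hence
\[
\frac1N\log L_{A_s}(W)\le(2+\eps)\sqrt\beta+\gamma\beta-\beta x_s^2\le2\sqrt\ell-\frac32-\beta x_s^2 .
\]
The last step uses $\sqrt\beta\le\sqrt\ell-1$, $\eps\sqrt\beta\le1/4$ and $\gamma\beta\le\ell\e^{-\ell}\le1/4$.

Now $L_{M'}(W)$ is the product of the $L_{A_s}(W)$ and one more factor for the entries outside the blocks. These factors involve disjoint sets of entries, and each has mean $1$. For each block we bound $\Exp_W[L_{A_s}(W)\ind{\Gamma_s}]$ either by $1$ or by the last display, whichever is smaller. With~\eqref{eq:shift} and~\eqref{eq:overlap}, this gives
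\begin{equation}\label{eq:F}
\Exp_W\big[L_{M'}(M+W)\ind\Gamma\big]\le\prod_s\e^{NF(x_s)},\qquad F(x)=\min\Big\{2\beta x^2,\ \beta x^2+2\sqrt\ell-\frac32\Big\}.
\end{equation}

\paragraph{Linearizing.}
For $x\in[0,1]$ and $r=\ell\min\{2x,1\}$, we claim that
\begin{equation}\label{eq:tilt}
F(x)\le rx-\frac{3r^2}{2\ell^2}.
\end{equation}
For $x\le1/2$ the right side is $(2\ell-6)x^2\ge2\beta x^2$. For $x\ge1/2$ it is $\ell x-3/2$, so we need only $(\ell-2\sqrt\ell)x^2+2\sqrt\ell\le\ell x$. This is an equality at $x=1$, holds at $x=1/2$ because $\ell\ge36$, and holds in between by convexity.

Let $G\sim\calN(0,\frac{\ell^2}{3N}I_d)$. Given $z\in\R^d$ with $x=\|z\|/N\le1$, let $a$ be the vector of length $r\le\ell$ in the direction of $z$. Shifting $G$ by $a$,
\[
\Exp\big[\e^{\inner Gz}\ind{\|G-a\|\le1/5}\big]
=\e^{N(rx-3r^2/(2\ell^2))}\;\Exp\big[\e^{\inner G{z-3Na/\ell^2}}\ind{\|G\|\le1/5}\big].
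\]
By the symmetry of $G$ and $\e^u\ge1+u$, the last expectation is at least $\Pr[\|G\|\le1/5]$. This exceeds $1/2$ for large $n$. By~\eqref{eq:tilt} we conclude that
\begin{equation}\label{eq:lin}
\e^{NF(x)}\le2\,\Exp\big[\e^{\inner Gz}\ind{\|G\|\le\ell+1/5}\big].
\end{equation}

\paragraph{Averaging over the prior.}
Insert~\eqref{eq:lin} into~\eqref{eq:F}, with an independent copy $G_s$ of $G$ for each block. Apply Lemma~\ref{lmm:coupling} to $Y'$, taking $g_i=G_s$ for $i\in B_s$ and $g_i=0$ outside the blocks. For large $n$ we have $(\ell+1/5)/c_n\le\ell+1/4$, so Lemma~\ref{lmm:row}(3) yields
\[
\Exp\big[L(M+W)\ind\Gamma\big]
\le\Big(2\,\Exp\big[\varphi(G/c_n)^N\ind{\|G\|\le\ell+1/5}\big]\Big)^b
\le\Big(2\,\Exp\exp\Big(\frac{\e^{1/4}}{3c_n^2}\,\chi^2_d\Big)\Big)^b .
\]
This is bounded, because $\e^{1/4}/3<1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:criteria}}

(1) The event $\{L\ge\e^{\delta n/2}\}$ has $\P$-probability tending to $1$ by Chebyshev's inequality. Its $\Q$-probability is at most $\e^{-\delta n/2}$ by Markov's inequality. This achieves detection.

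The function $\log L$ is convex, and its gradient is the posterior mean $\hat M(X)=\Exp[M\mid X]$. Therefore
\[
(M,\hat M(M+W))\ge\log L(M+W)-\log L(W).
\]
Since $\Exp\log L(W)\le\log\Exp L(W)=0$, we get $\Exp(M,\hat M)\ge\delta n$. Also $\Exp|\hat M|^2\le\Exp|M|^2=O(n)$, so $\hat M$ achieves reconstruction.

(2) For every $T>0$,
\[
\P(E_n)\le T\,\Q(E_n)+\P(L>T)\le T\,\Q(E_n)+\Pr[\Gamma^c]+O(1)/T .
\]
If $\Q(E_n)\to0$, let $n\to\infty$ and then $T\to\infty$.

(3) Let $X$ be either $tM+W$ or $W$, and let $W'$ be fresh noise. With $p=1/t$ and $q=\sqrt{1-p^2}$, set
\[
X_1=pX+qW',\qquad X_2=qX-pW'.
\]
The matrices $W_1=pW+qW'$ and $W_2=qW-pW'$ are independent copies of $W$. In the planted case $X_1=M+W_1$ and $X_2=qtM+W_2$.

Let $u$ be the unit vector in the direction of $\hat M(X_1)$, or a fixed unit vector if $\hat M(X_1)=0$. In both cases $(u,W_2)\sim\calN(0,1)$. Thus $(u,X_2)/\sqrt n\to0$ in probability in the null case. Adjoining the independent $W'$ preserves contiguity, so the same holds in the planted case. There $(u,X_2)=qt\,(u,M)+(u,W_2)$, and so $(u,M)^2/n\to0$ in probability. This variable is at most $|M|^2/n$, which is bounded in $L^2$, so $\Exp(u,M)^2=o(n)$. By the Cauchy--Schwarz inequality,
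\[
\big|\Exp(M,\hat M(X_1))\big|\le\big(\Exp|\hat M(X_1)|^2\big)^{1/2}\big(\Exp(u,M)^2\big)^{1/2}=o(n).
\]
Since $(M,X_1)$ as a pair has the law of the pair $M$, $M+W$, this proves the claim. \qed

\end{document}
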